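\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title[Relaxation of measure solutions]{On the Rate of Convergence to
Equilibrium for Measure Solutions of the Boltzmann Equation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lu and Mouhot that measure solutions
of the spatially homogeneous Boltzmann equation with cutoff hard potentials
converge strongly to equilibrium at the rate of the spectral gap. The proof is
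based on a truncated entropy, Stein's characterization of the Gaussian, and a
pointwise bound for the linearized flow. It quotes only the Cauchy theory with
moment production and the positivity of the gap. We obtain the stated estimate
whenever the gap is smaller than the minimal collision frequency. We verify
this for all exponents $\gamma\le1$, which covers the whole three-dimensional
statement. In the remaining case we lose a power of time, and an example shows
that the original statement is then false in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spatially homogeneous dilute gas relaxes to a Maxwellian, and the linearized
collision operator predicts how fast. For cutoff hard potentials, Lu and Mouhot
\cite{LM2} established this rate for initial data that are merely measures of
finite mass and energy. They iterate the gain operator many times to extract a
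bounded $H^1$ part of the solution, and then apply Mouhot's theorem \cite{Mo}
for square integrable data. That theorem rests in turn on regularity theory,
entropy--entropy production inequalities and resolvent estimates.

The present paper gives a direct proof that uses none of these results. It
also brings out a hypothesis that is left implicit in \cite{LM2}: the spectral
gap should be strictly smaller than the minimal collision frequency. This is
automatic for the physical exponents, but not in the whole range considered
there.

\subsection{The equation and the collision kernel}
Let $N\ge3$ and $0<\gamma\le2$. We write ${\rm d}\sigma$ or ${\rm d}\omega$ for
the uniform probability measure on $\mathbb S^{N-1}$. A collision turns the
velocities $v,w\in\R^N$ into
\[
v'=\frac{v+w}2+\frac{|v-w|}2\sigma,\qquad w'=\frac{v+w}2-\frac{|v-w|}2\sigma .
\]
With $\theta$ the angle between $\sigma$ and $v-w$, the kernel is
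\begin{equation}\label{kernel}
B=|v-w|^\gamma b(\cos\theta),\qquad 0<\underline b\le b\le\overline b<\infty,
\qquad\int b\dd\sigma=1 .
\end{equation}
As usual we may take $b$ even. For measures $F,G$ set
$\nu_G(v)=\int|v-w|^\gamma\dd G(w)$ and
\[
\int\vp\dd Q^+(F,G)=\iiint B\,\vp(v')\dd\sigma\dd F(v)\dd G(w),\qquad
Q(F,G)=Q^+(F,G)-\nu_GF .
\]
The form $Q^+$ is symmetric. The Boltzmann equation is
$\partial_tF_t=Q(F_t,F_t)$.

\subsection{Measure solutions}
Let $\la v\ra=(1+|v|^2)^{1/2}$, and let $\mathcal B_s$ be the space of measures
with $\|F\|_s=\int\la v\ra^s\dd|F|<\infty$. We identify a density with its
measure. Since $|v'|^2\le|v|^2+|w|^2$,
\begin{equation}\label{bilinear}
\|Q(F,G)\|_s\le C_s\big(\|F\|_{s+\gamma}\|G\|_0+\|F\|_0\|G\|_{s+\gamma}\big).
\end{equation}
By a \emph{solution} we mean a conservative measure strong solution. This is a
curve of nonnegative measures in
$C([0,\infty);\mathcal B_2)\cap C^1([0,\infty);\mathcal B_0)$ that satisfies the
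equation and conserves mass, momentum and energy.

\subsection{Recall of the Cauchy theory}
We use the following result from \cite[Theorems 1.3 and 1.5]{LM1}. Each nonzero
$F_0\ge0$ in $\mathcal B_2$ launches a unique solution, and
\begin{equation}\label{moments}
\forall\,t>0,\ \forall\,s\ge2,\qquad \|F_t\|_s\le C_s(1+1/t)^{(s-2)/\gamma},
\end{equation}
where $C_s$ depends only on $s,N,\gamma,\underline b,\|F_0\|_0,\|F_0\|_2$. By
interpolation and \eqref{bilinear}, the solution is then $C^1$ on $(0,\infty)$
with values in every $\mathcal B_s$.

\subsection{Normalization}
A measure $F\ge0$ is \emph{normalized} if it has mass $1$, mean $0$ and
$\int|v|^2\dd F=N$. The corresponding Maxwellian is
$M=(2\pi)^{-N/2}e^{-|v|^2/2}$.

Suppose $F_t$ has mass $\rho>0$, mean velocity $u$ and temperature $T>0$. The
image of $\rho^{-1}F_{t/(\rho T^{\gamma/2})}$ under $v\mapsto(v-u)/\sqrt T$ is
then a normalized solution. The map on measures has norm in $\mathcal B_2$ at
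most
\[
C_{\rho,|u|,T}=\rho^{-1}\max\{1+(|u|^2+|u|)/T,\ (1+|u|)/T\},
\]
and its inverse has norm at most $C_{1/\rho,|u|/\sqrt T,1/T}$. Hence the
estimate \eqref{LM} below passes to general solutions, with rate
$\rho T^{\gamma/2}\lambda$ and constant
$C_0\,C_{1/\rho,|u|/\sqrt T,1/T}\,C_{\rho,|u|,T}^{1/2}$. This is the form
given in \cite{LM2}. From now on all solutions are normalized.

\subsection{The linearized operator and its spectral gap}
Put $\nu=\nu_M$ and
\[
L\vp=K\vp-\nu\vp,\qquad
K\vp(v)=\iint B\,\big(2\vp(v')-\vp(w)\big)\dd\sigma\dd M(w).
\]
The frequency $\nu$ is comparable to $\la v\ra^\gamma$, and its minimum is
$\nu_0=\nu(0)$. The operator $L$ is self-adjoint on $L^2(M)$, with domain
$L^2(\nu^2M)$ and Dirichlet form
\[
\cE(h)=-\la Lh,h\ra=\frac14\iiint B\big(h(v')+h(w')-h(v)-h(w)\big)^2
\dd\sigma\dd M\dd M .
\]
Let $\Pi$ be the orthogonal projection onto its kernel, the span of
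$1,v_i,|v|^2$. The spectral gap is
\[
\lambda=\inf\,\cE(h)/\|h-\Pi h\|_{L^2(M)}^2 .
\]
It is positive for $b\equiv1$ \cite{BM}. Since $\cE$ is monotone in $b$, we have
$\lambda\ge c(N,\gamma)\underline b$. Also $\lambda\le\nu_0$; this is classical,
and is checked after Lemma \ref{lem:K}.

\subsection{Main results}
The main theorem of \cite{LM2} asserts that, under \eqref{kernel} and for
$\gamma\le\min\{2,N-2\}$, all solutions satisfy
\begin{equation}\label{LM}
\forall\,t\ge0,\qquad\|F_t-M\|_2\le C_0\,\|F_0-M\|_2^{1/2}\,e^{-\lambda t},
\end{equation}
with $C_0$ depending only on $N$, $\gamma$ and $b$. Our first result is the
following.

\begin{theorem}[Relaxation at the rate of the spectral gap]\label{main}
Let $N\ge3$ and $0<\gamma\le2$, and assume \eqref{kernel}. Set
\[
\kappa(t)=\Big(1+\min\Big\{t,\frac1{\nu_0-\lambda}\Big\}\Big)^{4N},
\]
with $1/0=\infty$. There is $C=C(N,\gamma,\underline b,\overline b)$ such that
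every solution satisfies
\[
\forall\,t\ge0,\qquad
\|F_t-M\|_2\le C\,\kappa(t)\,\|F_0-M\|_2^{1/2}\,e^{-\lambda t}.
\]
In particular \eqref{LM} holds whenever $\lambda<\nu_0$.
\end{theorem}

The second result concerns the condition $\lambda<\nu_0$.

\begin{theorem}[Position of the spectral gap]\label{gap}\
\begin{itemize}
\item[(i)] Suppose that $\gamma\le1$, or that
$2^{\gamma/2-1}(N+\gamma)(N+\gamma+2)<N(N+2)$. Then
$\nu_0-\lambda\ge c(N,\gamma)>0$ for every $b$. Hence \eqref{LM} holds with
$C_0=C_0(N,\gamma,\underline b,\overline b)$.
\item[(ii)] Let $\gamma=2$ and let $N$ be large. There is $\tau\in(0,1)$ such
that, for $b=1-\tau+\tau\frac N{N-1}\sin^2\theta$, we have $\lambda=\nu_0$ and
\eqref{LM} fails for every constant $C_0$.
\end{itemize}
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item Part (i) recovers the theorem of \cite{LM2} exactly, including the
dependence of the constant, for all $\gamma\le1$. This is its entire range when
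$N=3$. The same holds for each $\gamma<2$ when $N$ is large. In the other cases
with $\lambda<\nu_0$, our $C_0$ depends on $b$ also through $\nu_0-\lambda$, as
does the constant in \cite{Mo}.
\item When $\lambda=\nu_0$ we do \emph{not} prove \eqref{LM}, but only the bound
with the extra factor $(1+t)^{4N}$. The kernel in part (ii) satisfies every
hypothesis of \cite{LM2}, so some loss is unavoidable. We do not determine the
best factor, nor the kernels with $\lambda=\nu_0$ for which it can be dropped.
\item The restriction $\gamma\le N-2$ is not needed.
\end{enumerate}
\end{remarks}

\subsection{Previous results and references}
Exponential convergence in $L^1$ is due to Arkeryd \cite{Ar}. We keep his
scheme, in which entropy brings the solution near $M$ and linearization does
the rest. Mouhot \cite{Mo} made it quantitative and reached the rate $\lambda$,
using \cite{MV,Vi}. The linear part was later recast as a factorization method
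\cite{GMM}; see also \cite{AGT}. For measure data we know of no proof other
than that of \cite{LM2}.

The theorem of \cite{Mo} concerns $\gamma\le1$ and relies on $\lambda<\nu_0$.
That inequality is taken there from the analysis of hard spheres in \cite{KW},
and Theorem \ref{gap}(i) confirms it. It is this inequality that does not
survive the extension to $\gamma\le2$ made in \cite{LM2}.

Several of our ingredients have known sources.
\begin{itemize}
\item The gain of integrability after two collisions comes from
\cite{MW,Ab,LM2}. We need only a weak form of it.
\item Lower bounds for the entropy production go back to \cite{De,CC,TV,Vi}.
Differentiating along rotations of $v-w$ is Boltzmann's idea, made quantitative
in \cite{De,DV,TV}. We combine it with Stein's method \cite{St} and with
Maxwell's argument on independent coordinates.
\item The truncated entropy is the Gibbs variational formula restricted to
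bounded test functions.
\item Section \ref{sec:lin} is an $L^2$--$L^\infty$ argument in the manner of
Guo \cite{Guo}, dual to the enlargement of \cite{Mo,GMM}. Lemma \ref{lem:short}
is a case of the stability computation in \cite{MW,LM1}.
\item Section \ref{sec:gap} uses the Burnett basis and a form of Bobylev's
identity \cite{Bo}. See \cite{Ka} for a recent Bargmann--Fock treatment of hard
spheres.
\end{itemize}

\subsection{Strategy and plan of the paper}
Section \ref{sec:conc} shows that at large times $F_t$ puts little mass on small
sets. In Section \ref{sec:ent} this yields an approximate $H$ theorem for a
truncated entropy that is finite on all measures. It follows that $F_t$ comes
close to $M$ within a time independent of $F_0$. Section \ref{sec:lin} treats
the linearized flow on test functions of polynomial growth. These already lie in
$L^2(M)$, so the spectral gap applies to them directly. Section \ref{sec:proof}
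completes the proof of Theorem \ref{main}. Section \ref{sec:gap} proves Theorem
\ref{gap} and is not used in the earlier sections.

In Sections \ref{sec:conc}--\ref{sec:proof}, the positive constants $c,C$ depend
only on $N,\gamma,\underline b,\overline b$. The Lebesgue measure of $A$ is $|A|$.

\section{Concentration Estimates for the Gain Term}\label{sec:conc}

For $\vp\ge0$ let $S\vp(v,w)=\int\vp(v')\dd\sigma$. This is the mean of $\vp$
over the sphere with diameter $[v,w]$, so it is symmetric in $v,w$. Put
$\mathbf n=(v-w)/|v-w|$. The substitution
$\sigma=2(\mathbf n\cdot\omega)\omega-\mathbf n$ has
${\rm d}\sigma=2^{N-2}|\mathbf n\cdot\omega|^{N-2}{\rm d}\omega$, whence
\begin{equation}\label{omega}
S\vp(v,w)\le2^{N-2}\int\vp\big(w+((v-w)\cdot\omega)\,\omega\big)\dd\omega .
\end{equation}
We shall combine this with polar coordinates:
\begin{equation}\label{polar}
\int\!\!\int_\R\vp(w+r\omega)\dd r\dd\omega=c_N\int\vp(z)|z-w|^{1-N}\dd z .
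\end{equation}

\begin{lemma}\label{lem:conc}
For every solution, every $t\ge1$ and every Borel set $A$,
\[
F_t(A)\le C\big(e^{-ct}+|A|^c\big).
\]
\end{lemma}

\begin{proof}
For $t\ge1$ we have $\int|v-w|^2\dd F_t(w)\ge\la v\ra^2$ and
$\int|v-w|^4\dd F_t(w)\le C\la v\ra^4$. H\"older's inequality between the
exponents $\gamma$ and $4$ gives $\nu_{F_t}\ge a$ for a constant $a>0$. Therefore
\begin{equation}\label{duh}
F_t(A)\le e^{-a(t-1)}+\int_1^te^{-a(t-s)}Q^+(F_s,F_s)(A)\dd s .
\end{equation}

\noindent\emph{Step 1: slabs.} Let $A=\{v:v\cdot e\in E\}$, with $|e|=1$ and
$E\subset\R$. Since $N\ge3$, the variable $\sigma\cdot e$ has a bounded density.
Thus
\[
S1_A\le\min\{1,C|E|/|v-w|\}\le C(|E|/|v-w|)^{\gamma/2},
\]
and $Q^+(F_s,F_s)(A)\le C|E|^{\gamma/2}$. By \eqref{duh},
\begin{equation}\label{slab}
F_t\{v\cdot e\in E\}\le C\big(e^{-at}+|E|^{\gamma/2}\big).
\end{equation}

\noindent\emph{Step 2: general sets.} Let $E_{w,\omega}=\{r:w+r\omega\in A\}$.
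By \eqref{polar}, $\int|E_{w,\omega}|\dd\omega\le C|A|^{1/N}$. Now
\eqref{omega}, \eqref{slab} and Jensen's inequality give, for every $w$,
\[
\int S1_A(v,w)\dd F_s(v)\le C\int F_s\{(v-w)\cdot\omega\in E_{w,\omega}\}
\dd\omega\le C\big(e^{-as}+|A|^{\gamma/(2N)}\big).
\]
By Cauchy--Schwarz and \eqref{moments},
$Q^+(F_s,F_s)(A)\le C(\iint S1_A\dd F_s\dd F_s)^{1/2}$. A second use of
\eqref{duh} finishes the proof.
\end{proof}

\section{Truncated Entropy and Approach to Equilibrium}\label{sec:ent}

For a positive function $g$, write $gg_*=g(v)g(w)$ and $g'g_*'=g(v')g(w')$. The
entropy production is
\[
D(g)=\frac14\iiint B\,(g'g'_*-gg_*)\log\frac{g'g'_*}{gg_*}\dd\sigma\dd v\dd w .
\]
We first show that it controls the distance to $M$, assuming nothing but moments.

\begin{proposition}\label{prop:stein}
Let $F$ be a normalized measure and $g$ a positive function, with
$\|F\|_4+\|g\|_4\le m$. Then, with $C$ depending also on $m$,
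\[
\|F-M\|_0^4\le C\big(D(g)+\|F-g\|_2^2\big).
\]
\end{proposition}

\begin{proof}
Let $D(g)^{1/2}+\|F-g\|_2<\vep\le1$. It suffices to show
$\|F-M\|_0\le C\sqrt\vep$. Let $X,Y$ be independent random vectors with law $F$.

\smallskip\noindent\emph{Step 1: test functions.} Put $W=1+|v|^2+|w|^2$. We claim
that
\begin{equation}\label{test}
\int\Theta(v',w')\dd\sigma\equiv0,\quad|\Theta|\le\min\{1,|v-w|\}\,W
\quad\Longrightarrow\quad|\E\,\Theta(X,Y)|\le C\vep .
\end{equation}
Replacing $F$ by $g$ costs at most $C\|F-g\|_2$. By the pre-postcollisional
change of variables, $\iiint\Theta\,g'g_*'=0$. Hence
$\iint\Theta\,gg_*=\iiint\Theta\,(gg_*-g'g_*')$. We have
\[
\Theta^2\le|v-w|^\gamma W^2,\qquad (p-q)^2\le(p+q)(p-q)\log(p/q).
\]
Since $W$ is invariant under collisions, Cauchy--Schwarz bounds the last integral
by $(4D(g)/\underline b)^{1/2}(2\iint W^2gg_*)^{1/2}\le C\vep$. This proves
\eqref{test}.

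\smallskip\noindent\emph{Step 2: each coordinate is almost Gaussian.} For
$i\ne j$, the vector field
\[
(v_j-w_j)(\partial_{v_i}-\partial_{w_i})-(v_i-w_i)(\partial_{v_j}-\partial_{w_j})
\]
rotates $v-w$ and fixes $v+w$. Apply it to $\phi(v_i)w_j$, where
$\phi\in C^1(\R)$ and $|\phi(0)|,|\phi'|\le4$. The result,
\[
\Theta=(v_j-w_j)w_j\,\phi'(v_i)+(v_i-w_i)\,\phi(v_i),
\]
therefore has zero mean over $\sigma$. Also $|\Theta|\le C\min\{1,|v-w|\}W$. As
$\E Y=0$, \eqref{test} reads
\[
\big|\E[X_i\phi(X_i)]-\E[X_j^2]\,\E[\phi'(X_i)]\big|\le C\vep .
\]
The choice $\phi(x)=x$, together with $\E|X|^2=N$, gives
$|\E X_j^2-1|\le C\vep$. Consequently
\[
|\E[\phi'(X_i)-X_i\phi(X_i)]|\le C\vep .
\]
Let $h$ be continuous, with $|h|\le1$ and standard Gaussian mean $\bar h$.
Following Stein, take
\[
\phi(x)=e^{x^2/2}\int_{-\infty}^x(h(y)-\bar h)e^{-y^2/2}\dd y .
\]
Then $\phi'-x\phi=h-\bar h$ and
$|\phi|\le2e^{x^2/2}\int_{|x|}^\infty e^{-y^2/2}\dd y\le\min\{3,2/|x|\}$, so that
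$|\phi'|\le4$. Hence $|\E h(X_i)-\bar h|\le C\vep$. Thus each $X_i$ is within
$C\vep$ of a standard Gaussian in total variation.

\smallskip\noindent\emph{Step 3: the coordinates are almost independent.} Let
$\tilde v$ be $v$ with $v_i$ replaced by $w_i$. For $|h|\le1$ and
$\delta=\sqrt\vep$, consider
\[
\Theta=(h(v)-h(\tilde v))\,1_{|v-w|\ge\delta}.
\]
Exchanging $v_i$ and $w_i$ reflects $v-w$, fixes $v+w$ and changes the sign of
$\Theta$. So \eqref{test} applies to $\delta\Theta/2$. By Step 2,
$\mathbb P(|X-Y|<\delta)\le C(\delta+\vep)$. Hence
\[
|\E h(X)-\E h(\tilde X)|\le C(\vep/\delta+\delta+\vep)\le C\sqrt\vep .
\]
Let $J_i$ act on laws by replacing the $i$th coordinate with an independent
standard Gaussian. The last estimate and Step 2 give
$\|F-J_iF\|_0\le C\sqrt\vep$. Each $J_i$ is a contraction for $\|\cdot\|_0$, and
$J_1\cdots J_NF=M$. Summing over $i$ gives $\|F-M\|_0\le C\sqrt\vep$.
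\end{proof}

\begin{proposition}\label{prop:enter}
For every solution and every $\ell\ge1$, there is $t\in[\ell,\ell+\ell^2]$ such
that $\|F_t-M\|_0\le C\ell^{-1/4}$.
\end{proposition}

\begin{proof}
Define the truncated entropy as a supremum over Borel functions:
\[
\mathcal H(t)=\sup_{|\psi|\le\ell}\Big\{\int\psi\dd F_t-\int e^\psi\dd M\Big\}
\in[-1,\ell].
\]
It is a Lipschitz function of $t$. Fix a time $t\ge\ell$ at which it is
differentiable. Write $F_t=fM+F^{\rm s}$, where $F^{\rm s}$ is carried by a null
set $Z$. Maximizing pointwise, we see that the supremum is attained at
\[
\psi=\max\{-\ell,\min\{\ell,\log f\}\}\ \text{ off }Z,\qquad
\psi=\ell\ \text{ on }Z .
\]
The function $s\mapsto\mathcal H(s)-\int\psi\dd F_s$ has a minimum at $s=t$.
Therefore $\mathcal H'(t)=\int\psi\dd Q(F_t,F_t)$.

Put $g=e^\psi M$ and $A=Z\cup\{f>e^\ell\}$. Then
\[
|F_t-g|\le1_AF_t+e^{-\ell}M,\qquad M(A)\le e^{-\ell}.
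\]
In particular $\|g\|_4\le C$ and $|A\cap\{|v|^2\le\ell\}|\le Ce^{-\ell/2}$. Lemma
\ref{lem:conc} and the bound on the eighth moment give $F_t(A)\le C\ell^{-4}$. By
Cauchy--Schwarz,
\[
\|F_t-g\|_2\le C\ell^{-2}.
\]
Since $\log M$ is a collision invariant, $\int\psi\,Q(g,g)\dd v=-D(g)$. Using
\eqref{bilinear} and then Proposition \ref{prop:stein}, we find
\[
\mathcal H'(t)\le-D(g)+C\ell\,\|F_t-g\|_2\le-c\,\|F_t-M\|_0^4+C/\ell .
\]
Integration yields $\int_\ell^{\ell+\ell^2}\|F_t-M\|_0^4\dd t\le C\ell$, and the
claim follows.
\end{proof}

\section{Pointwise Decay of the Linearized Flow}\label{sec:lin}

Put $x=\cos(\theta/2)$. Fix $k\ge2$ so large that
$2\overline b\int x^k\dd\sigma\le1/8$. For Borel functions $\vp$ set
\[
\|\vp\|_*=\sup_v\,\la v\ra^{-k}|\vp(v)| .
\]
Note that $\|\vp\|_{L^q(M)}\le C_q\|\vp\|_*$ for every $q<\infty$.

\begin{lemma}\label{lem:K}
There is a constant $R$ such that
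\begin{align}
|K\vp(v)|&\le\tfrac14\nu(v)\la v\ra^k\|\vp\|_*\quad\text{and}\quad
\nu(v)\ge2\nu_0&&\text{for }|v|>R,\label{far}\\
|K\vp(v)|&\le C\|\vp\|_{L^{4N}(M)}&&\text{for }|v|\le R.\label{near}
\end{align}
\end{lemma}

\begin{proof}
From $|v'-w|=x|v-w|$ we get $\la v'\ra\le x\la v\ra+3\la w\ra$. Hence
$\la v'\ra^k\le x^k\la v\ra^k+C\la v\ra^{k-1}\la w\ra^k$, and
\[
|K\vp(v)|\le\big(\tfrac18+C\la v\ra^{-1}\big)\nu(v)\la v\ra^k\|\vp\|_* .
\]
This gives \eqref{far} for large $R$.

Let $|v|\le R$. By Cauchy--Schwarz,
\[
|K\vp(v)|^2\le C\int S(\vp^2)(v,w)\dd M(w)+C\|\vp\|^2_{L^2(M)} .
\]
Apply \eqref{omega} with $v$ and $w$ exchanged. Under $M$, the variable
$r=(w-v)\cdot\omega$ has density
\[
(2\pi)^{-1/2}e^{-(r+v\cdot\omega)^2/2}\le Ce^{|v|^2/2}M(v+r\omega).
\]
By \eqref{polar} and H\"older's inequality, we obtain
\[
\int S(\vp^2)(v,w)\dd M(w)\le C\int\vp(z)^2|z-v|^{1-N}\dd M(z)
\le C\|\vp^2\|_{L^{2N}(M)},
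\]
because $(N-1)\frac{2N}{2N-1}<N$.
\end{proof}

If $h$ is the indicator of a ball shrinking to $0$, then \eqref{near} shows that
$\cE(h)/\|h-\Pi h\|^2_{L^2(M)}\to\nu_0$. Thus $\lambda\le\nu_0$.

\begin{proposition}\label{prop:lin}
Let $\|\vp\|_*\le1$ and $\Pi\vp=0$. The equation $\partial_t\vp_t=L\vp_t$,
$\vp_0=\vp$, has a solution defined at every $v$, and
\[
\|\vp_t\|_*\le C\kappa(t)e^{-\lambda t}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:K} gives $|K\vp|\le(\nu/4+C)\la v\ra^k\|\vp\|_*$. For large
$\Lambda$, the right side of
\begin{equation}\label{mild}
\vp_t=e^{-\nu t}\vp+\int_0^te^{-\nu(t-s)}K\vp_s\dd s
\end{equation}
is therefore a contraction in the norm $\sup_te^{-\Lambda t}\|\vp_t\|_*$. Its
fixed point solves the equation at every $v$. Both $\vp_t$ and $\partial_t\vp_t$
grow polynomially in $v$, so we may differentiate under integrals against $M$.
This gives $\Pi\vp_t=0$ and, by the definition of $\lambda$,
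\begin{equation}\label{L2}
\|\vp_t\|_{L^2(M)}\le Ce^{-\lambda t}.
\end{equation}

Let $\Phi(t)=\sup_{s\le t}e^{\lambda s}\|\vp_s\|_*$, which is finite. For $|v|>R$
we have $\nu-\lambda\ge\nu/2$, so \eqref{far} and \eqref{mild} give
\begin{equation}\label{outer}
e^{\lambda t}\la v\ra^{-k}|\vp_t(v)|\le1+\frac{\nu(v)/4}{\nu(v)-\lambda}\Phi(t)
\le1+\frac12\Phi(t).
\end{equation}
For $|v|\le R$, interpolate $L^{4N}(M)$ between $L^2(M)$ and $L^{8N}(M)$. With
$\alpha=1/(4N-1)$, \eqref{near} and \eqref{L2} give
$|K\vp_s(v)|\le Ce^{-\lambda s}\Phi(t)^{1-\alpha}$ for $s\le t$. Hence
\[
e^{\lambda t}\la v\ra^{-k}|\vp_t(v)|\le1+C\,\Phi(t)^{1-\alpha}
\int_0^te^{-(\nu_0-\lambda)s}\dd s .
\]
The two bounds together yield
\[
\Phi(t)\le2+C\min\{t,(\nu_0-\lambda)^{-1}\}\,\Phi(t)^{1-\alpha},
\]
and so $\Phi(t)\le C\kappa(t)$.
\end{proof}

\section{Rate of Convergence to Equilibrium}\label{sec:proof}

Write $H_t=F_t-M$. We need one estimate for short times, where \eqref{moments}
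degenerates.

\begin{lemma}\label{lem:short}
For all $t\ge0$, $\|H_t\|_2\le e^{Ct}\|H_0\|_2$.
\end{lemma}

\begin{proof}
Since $\int\la v\ra^2\dd H=0$, we have
\[
\tfrac12\|H\|_2=\|H^-\|_2=\max_A\int_A\la v\ra^2\dd(M-F).
\]
The maximum is attained at a set $A$ that carries $H^-$ and on which $F\le M$.
As in Proposition \ref{prop:enter}, the derivative of $\|H_t^-\|_2$ equals
$-\int_A\la v\ra^2\dd Q(F,F)$ for almost every $t>0$.

Put $G=M-H^-$. Then $0\le G\le F$, and $G=F$ on $A$. Moreover
\[
Q^+(F,F)\ge Q^+(G,G)\ge\nu M-2Q^+(H^-,M),\qquad
\nu_FG\le\nu M-\nu H^-+\nu_{|H|}M .
\]
Subtracting, and using the conservation of energy in a collision, we get
\begin{align*}
\frac{\rm d}{{\rm d}t}\|H^-\|_2
&\le\int\la v\ra^2\dd\big(2Q^+(H^-,M)-\nu H^-+\nu_{|H|}M\big)\\
&=\iint|v-w|^\gamma\la w\ra^2\dd(H^-+|H|)(v)\dd M(w)\le C\|H\|_2 .
\end{align*}
Conclude by Gronwall's lemma and continuity at $t=0$.
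\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y(t)=\|H_t\|_k$. It is bounded on $[1,\infty)$ by \eqref{moments}.

\smallskip\noindent\emph{Step 1: Duhamel's formula.} We have
$\int\vp\dd(Q(H,M)+Q(M,H))=\int L\vp\dd H$. With $\vp_t$ as in Proposition
\ref{prop:lin}, differentiating $r\mapsto\int\vp_{t-r}\dd H_r$ gives, for
$1\le s\le t$,
\begin{equation}\label{dual}
\int\vp\dd H_t=\int\vp_{t-s}\dd H_s+\int_s^t\!\!\int\vp_{t-r}\dd Q(H_r,H_r)\dd r .
\end{equation}
By \eqref{bilinear}, Cauchy--Schwarz and \eqref{moments},
\[
\|Q(H_r,H_r)\|_k\le C\|H_r\|_0\|H_r\|_k^{1/2}\|H_r\|_{k+2\gamma}^{1/2}
\le Cy(r)^{3/2}.
\]
The measure $H_t$ annihilates the collision invariants, and
$\|\Pi\vp\|_*\le C\|\vp\|_*$. So the condition $\Pi\vp=0$ costs only a constant
when we compute $y(t)$ by duality. Thus
\begin{equation}\label{y}
y(t)\le C\kappa(t-s)e^{-\lambda(t-s)}y(s)
+C\int_s^t\kappa(t-r)e^{-\lambda(t-r)}y(r)^{3/2}\dd r .
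\end{equation}

\noindent\emph{Step 2: decay at the rate $3\lambda/4$.} We have
$\kappa(t)\le(1+t)^{4N}\le Ce^{\lambda t/4}$. By \eqref{y}, the continuous
function $Z(t)=\sup_{s\le r\le t}e^{3\lambda(r-s)/4}y(r)$ satisfies
$Z\le C_1y(s)+C_1Z^{3/2}$, with $C_1\ge1$. Hence there is a constant $\eta>0$
such that
\begin{equation}\label{local}
y(s)\le\eta\quad\Longrightarrow\quad
\forall\,t\ge s,\quad y(t)\le2C_1y(s)e^{-3\lambda(t-s)/4}.
\end{equation}
Now $y\le\|H\|_0^{1/2}\|H\|_{2k}^{1/2}$. By Proposition \ref{prop:enter}, there
is a constant $T$ such that $y(s)\le\eta$ for some $s\in[1,T]$. On $[1,T]$ we
have $y^{3/2}\le Cy$, so \eqref{y} and Gronwall's lemma give $y\le Cy(1)$ there.
Therefore $y(t)\le Cy(1)e^{-3\lambda t/4}$ for all $t\ge1$.

\smallskip\noindent\emph{Step 3: the sharp rate.} It follows that
$y(r)^{3/2}\le Cy(1)e^{-9\lambda r/8}$. Insert this in \eqref{y} with $s=1$. As
$\kappa$ is nondecreasing,
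\[
\|H_t\|_2\le y(t)\le C\kappa(t)e^{-\lambda t}y(1),\qquad t\ge1 .
\]
By Lemma \ref{lem:short},
$y(1)\le\|H_1\|_0^{1/2}\|H_1\|_{2k}^{1/2}\le C\|H_0\|_2^{1/2}$. For $t\le1$ the
claim follows from the same lemma and $\|H_0\|_2\le2(N+1)$.
\end{proof}

\section{Position of the Spectral Gap}\label{sec:gap}

In this section $\E$ denotes the mean with respect to $b\dd\sigma$, and again
$x=\cos(\theta/2)$. For $0\le\zeta<1$, let $G_\zeta M$ be the centered Maxwellian
of mass $1$ and temperature $1-\zeta$.

\subsection{Proof of Theorem \ref{gap}(i)}
Put $z=\zeta\eta$ and $p=(N+\gamma)/2$. For a fixed angle $\theta$, Gaussian
integration in $v+w$ and then in $v-w$ gives
\[
\iint|v-w|^\gamma G_\zeta(v)G_\eta(v')\dd M\dd M
=\nu_0(2-\zeta-\eta)^{\gamma/2}(1-zx^2)^{-p}.
\]
Replacing $v'$ by $v$, $w$ or $w'$ replaces $x^2$ by $1$, $0$ or $1-x^2$. By
convexity, $(1-zx^2)^{-p}+(1-z(1-x^2))^{-p}\ge2(1-z/2)^{-p}$. Also
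\[
\la G_\zeta-\Pi G_\zeta,G_\eta-\Pi G_\eta\ra=(1-z)^{-N/2}-1-\tfrac N2z .
\]
Thus every $h=\sum c_iG_{\zeta_i}$ with $c_i>0$ satisfies
\[
\cE(h)-\nu_0\|h-\Pi h\|_{L^2(M)}^2\le\nu_0\sum_{i,j}c_ic_j\,q(\zeta_i,\zeta_j),
\]
where
\begin{multline*}
q(\zeta,\eta)=(2-\zeta-\eta)^{\gamma/2}\big[1+(1-z)^{-p}-2(1-z/2)^{-p}\big]\\
-\big[(1-z)^{-N/2}-1-\tfrac N2z\big].
\end{multline*}
The function $q$ does not depend on $b$, so it suffices to make the sum negative.
Note that the first bracket equals
$\sum_{r\ge2}(1-2^{1-r})\,p(p+1)\cdots(p+r-1)\,z^r/r!$.

\smallskip\noindent\emph{Case 1: the inequality in (i) holds.} As $\zeta\to0$,
\[
8\zeta^{-4}q(\zeta,\zeta)\to2^{\gamma/2-1}(N+\gamma)(N+\gamma+2)-N(N+2)<0 .
\]
This covers $N\ge5$ with $\gamma\le1$, because $48<35\sqrt2$.

\smallskip\noindent\emph{Case 2: $N=4$, $\gamma\le1$.} The series shows that
$q(\frac12,\frac12)$ increases with $\gamma$. At $\gamma=1$ it equals
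$1+(4/3)^{5/2}-2(8/7)^{5/2}-5/18<-0.01$.

\smallskip\noindent\emph{Case 3: $N=3$, $\gamma\le1$.} For $\zeta,\eta\le\frac34$
the series shows that $q$ increases with $\gamma$, since
$\frac1p+\frac1{p+1}>\log2$. At $\gamma=1$, direct evaluation gives
\[
q(\tfrac13,\tfrac13)<0.0005,\qquad q(\tfrac13,\tfrac34)<-0.006,\qquad
q(\tfrac34,\tfrac34)<0.06 .
\]
For $h=10\,G_{1/3}+G_{3/4}$ the sum is less than $0.05-0.12+0.06<0$. \qed

\subsection{Proof of Theorem \ref{gap}(ii)}
We construct a kernel for which $-\nu_0$ is an eigenvalue of $L$, with an
unbounded eigenfunction, and $\lambda=\nu_0$.

Let $\gamma=2$, so that $\nu=N+|v|^2$ and $\nu_0=N$. Take $N\ge9$ and
$b=1-\tau+\tau\frac N{N-1}\sin^2\theta$ with $\tau\in[0,1]$. The law of $x^2$ is
a mixture of the laws ${\rm Beta}(A,A)$ with $A=(N-1)/2$ and $A=(N+1)/2$, in
proportions $1-\tau$ and $\tau$. The $r$th moment of such a law is
$\prod_{i<r}\frac{A+i}{2A+i}$, which decreases in $A$. Comparison with $A=4$
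gives
\begin{equation}\label{mr}
m_r:=\E x^{2r}\le Cr^{-4}.
\end{equation}
In Steps 1--3, constants are independent of $N$ and $\tau$.

\smallskip\noindent\emph{Step 1: $L$ is tridiagonal.} Let $Y$ be a homogeneous
harmonic polynomial of degree $j$, and put $n=2r+j$. Let $e_r$ be the function
$(-1)^re^{-\Delta/2}(|v|^{2r}Y)$, normalized in $L^2(M)$. As $r$ varies and $Y$
runs through an orthogonal basis, these Burnett functions form an orthonormal
basis. Their span is a core for $L$. The collision invariants correspond to
$r+j\le1$, so all sums below are over $r+j\ge2$. Let $P_j$ be the Gegenbauer
polynomial of $\mathbb S^{N-1}$ with $P_j(1)=1$, and set
\begin{gather*}
\mu_r=1-2\E[x^nP_j(x)]\ge0,\qquad c_r=2\E[x^{n-1}(1-x^2)P_j'(x)],\\
\beta_r=\sqrt{(2r+2)(2r+2j+N)} .
\end{gather*}
We claim that different $Y$ decouple, and that
\begin{equation}\label{jacobi}
\cE\Big(\sum h_re_r\Big)=\sum\big[(2N+2n)\mu_r+2c_r\big]h_r^2
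-2\sum\mu_r\beta_rh_rh_{r+1}.
\end{equation}

Conjugation by $e^{\Delta/2}$ turns multiplication by $v$ into $\xi+\nabla_\xi$,
and integration against $M(w)$ into evaluation at $\eta=0$. The collision average
$\mathcal A\Psi=\int b\,\Psi(v',w')\dd\sigma$ is unchanged, because it acts by
scalars on the spherical harmonics in $v-w$. So $-L$ sends $p=|\xi|^{2r}Y$ to
\[
|\xi-\eta+\nabla_\xi-\nabla_\eta|^2\,\Gamma\,\big|_{\eta=0},\qquad
\Gamma=(I-\mathcal A)\big(p(\xi)+p(\eta)\big).
\]
Put $\xi^\pm=(\xi\pm|\xi|\sigma)/2$. These vectors are orthogonal, and
$|\xi^+|=x|\xi|$. The Funk--Hecke formula gives, as $t\to0$,
\[
\Gamma(\xi,t\xi)=(1+t^n)p(\xi)-2\int b\,p(\xi^++t\xi^-)\dd\sigma
=\big(\mu_r-tc_r+O(t^2)\big)p(\xi).
\]
The image of $p$ thus has components $\mu_r|\xi|^2p$ in degree $n+2$ and
$[(2N+2n)\mu_r+2c_r]p$ in degree $n$. The only other component has degree $n-2$,
and is fixed by the symmetry of $L$. Finally, the norms of
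$e^{-\Delta/2}(|\xi|^2p)$ and $e^{-\Delta/2}p$ have ratio $\beta_r$. This proves
\eqref{jacobi}.

For any $\alpha_r>0$ we have
$2\beta_rh_rh_{r+1}\le\alpha_rh_r^2+\beta_r^2h_{r+1}^2/\alpha_r$. Hence
$\cE(h)\ge N\sum h_r^2$ for $h=\sum h_re_r$, provided that all the numbers
\begin{equation}\label{U}
U_r=(2N+2n-\alpha_r)\mu_r+2c_r-N-\mu_{r-1}\beta_{r-1}^2/\alpha_{r-1}
\end{equation}
are nonnegative. The last term is absent if $r=0$ or $r+j=2$.

\smallskip\noindent\emph{Step 2: the sectors $j\ge1$.} Put $\Lambda=2j+N-2$. Take
$\alpha_r=5$ if $r+j=2$, and $\alpha_r=2r+2+\Lambda/10$ otherwise. We show that
$U_r\ge0$ for all $r$, $j\ge1$ and $\tau$, once $N$ is large.

Suppose $r+j=2$. From $P_1=x$ and $P_2=(Nx^2-1)/(N-1)$ we find
$c_r=j\mu_r$ and $\mu_r\ge\frac12\E\sin^2\theta\ge\frac{N-1}{2N}$. Hence
$U_r=(2N+3)\mu_r-N\ge0$.

Suppose $n$ is large. If $\mu_r,\mu_{r-1}$ are replaced by $1$ and $c_r$ by $0$,
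then \eqref{U} becomes
\[
\frac{9\Lambda^2/100}{2r+\Lambda/10}\ge\frac{9N^2}{100(N+n)} .
\]
We have $|P_j|\le1$, and $(1-x^2)|P_j'|\le j$ by Bernstein's inequality. By
\eqref{mr}, the replacement changes $U_r$ by at most
$C(N+n)\E x^{n-2}\le C(N+n)n^{-4}$. So $U_r>0$ for $n\ge n_0$, with $n_0$
independent of $N$ and $\tau$.

Finitely many pairs $(r,j)$ remain, all with $r+j\ge3$. As $N\to\infty$, the law
of $x^2$ concentrates at $\frac12$ uniformly in $\tau$, and $P_j(x)\to x^j$. Thus
$\mu_r\to1-2^{1-r-j}$ and $c_r$ stays bounded. It follows that
\[
\frac{U_r}N\to
\begin{cases}
\frac{17}{40}-\frac r5&\text{if }r+j=3,\\[2pt]
\frac{19}{10}(1-2^{1-r-j})-1&\text{if }r+j\ge4.
\end{cases}
\]
Both limits are positive, since $r\le2$ in the first case.

\smallskip\noindent\emph{Step 3: the radial sector.} For $j=0$ we have $c_r=0$
and $\mu_r=1-2m_r$. Thus $\mu_1=0$, and $\mu_r\ge\frac14$ for $r\ge2$. Let
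\[
s_r=\binom{r+N/2-1}{r}^{-1/2},\qquad a_r=(2r+2)\mu_rs_r^2 .
\]
We look for a solution of $L\phi=-N\phi$ of the form
$\phi=\sum_{r\ge2}u_rs_re_r$. We have $\beta_rs_{r+1}=(2r+2)s_r$ and
$\beta_{r-1}s_{r-1}=(2r+N-2)s_r$. By \eqref{jacobi}, the equation reads
\begin{equation}\label{rec}
a_r(u_r-u_{r+1})-a_{r-1}(u_{r-1}-u_r)+V_rs_r^2u_r=0,\qquad r\ge2,
\end{equation}
where $a_1=0$ and
\[
V_r=2\big[(2r+N-2)m_{r-1}-(2r+2N-2)m_r\big].
\]
For the law ${\rm Beta}(A,A)$ this equals $2m_r(r-1)(2A-N)/(r-1+A)$. Hence all
$V_r$ are negative at $\tau=0$ and positive at $\tau=1$. Moreover
$|V_r|\le Cr^{-3}/N$ for every $\tau$, by \eqref{mr}.

Consider the equation
\[
u_r=1+\sum_{l\ge r}a_l^{-1}\sum_{i>l}V_is_i^2u_i,\qquad r\ge2 .
\]
Since $s_i^2\le s_l^2\le a_l$ for $i>l$, its linear part has norm at most
$\sum i|V_i|\le C/N$ on bounded sequences. For large $N$ there is therefore a
solution with $\frac12\le u_r\le2$, depending continuously on $\tau$. It
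satisfies \eqref{rec} for $r\ge3$. It satisfies \eqref{rec} for $r=2$ exactly
when $\sum_{i\ge2}V_is_i^2u_i=0$. This sum is negative at $\tau=0$ and positive
at $\tau=1$. Fix $\tau\in(0,1)$ at which it vanishes.

The choice $\alpha_r=\beta_ru_{r+1}s_{r+1}/(u_rs_r)$ now makes every $U_r$ zero.
Together with Step 2, this gives $\lambda=N=\nu_0$.

Since $\sum s_r^2<\infty$, the function $\phi$ lies in $L^2(M)$ and is an
eigenfunction. By \eqref{rec}, it spans the radial part of $\ker(L+N)$. The
Laguerre generating function $G_\zeta=\sum_{r\ge0}\zeta^rs_r^{-1}e_r$ gives
\[
\int\phi\,G_\zeta\dd M=\sum_{r\ge2}u_r\zeta^r\to\infty\qquad(\zeta\to1).
\]
So $\la v\ra^{-k}\phi$ is not essentially bounded.

Let $\vp$ be the positive multiple of $G_{1/2}-\Pi G_{1/2}$ with $\|\vp\|_*=1$.
Then $|\vp|\le C\la v\ra^2$ and $\la\vp,\phi\ra>0$. By the spectral theorem,
$e^{Nt}\vp_t$ converges in $L^2(M)$ to a nonzero multiple of $\phi$. Therefore
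\begin{equation}\label{blow}
\Phi(t)=\sup_{s\le t}e^{Ns}\|\vp_s\|_*\to\infty\qquad(t\to\infty).
\end{equation}

\smallskip\noindent\emph{Step 4: failure of \eqref{LM}.} Constants may now depend
on the kernel. Suppose \eqref{LM} holds, so that $\|H_t\|_2\le Ce^{-Nt}$ for all
solutions. Let $g$ be any probability density supported in $\{|v|\le R\}$. Choose
$\chi$ in the span of $1_{|v|\le1}(1,v_i,|v|^2)$ so that $\chi M$ has the same
mass, momentum and energy as $g$. Then $|\chi|\le C$. For small $\vep$, the datum
\[
F_0=M+\vep(g-\chi M)
\]
is nonnegative and normalized.

The integrals $\int e^{|v|^2/4}\dd F_0$ are bounded uniformly in $g$ and $\vep$.
For $L^1$ data and $\gamma\le2$, such a bound propagates, with a smaller
exponent, uniformly in time \cite[Theorem 2]{ACGM}. So all moments of $F_t$ are
uniformly bounded on $[0,\infty)$. Hence \eqref{dual} and \eqref{local} hold from
$s=0$. For small $\vep$ they give
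\[
\|Q(H_r,H_r)\|_k\le C\vep^{3/2}e^{-9Nr/8}.
\]
Also $|\int\vp_t\chi\dd M|\le Ce^{-Nt}$ by \eqref{L2}, and
$|\int\vp\dd H_t|\le Ce^{-Nt}$ by assumption. Thus \eqref{dual} yields
\[
\vep\,e^{Nt}\Big|\int\vp_t\,g\dd v\Big|\le C+C\vep^{3/2}\Phi(t).
\]
The function $\vp_t$ is continuous, as are the Picard iterates of \eqref{mild}.
Taking the supremum over $g$ therefore bounds $e^{Nt}|\vp_t|$ on $\{|v|\le R\}$.
Combined with \eqref{outer}, this gives
\[
\Phi(t)\le2+C/\vep+C\vep^{1/2}\Phi(t).
\]
For a small fixed $\vep$ we conclude that $\Phi$ is bounded, which contradicts
\eqref{blow}. \qed

\begin{thebibliography}{99}

\bibitem{Ab} F. Abrahamsson, Strong $L^1$ convergence to equilibrium without
entropy conditions for the Boltzmann equation, \emph{Comm. Partial Differential
Equations} 24 (1999), 1501--1535.

\bibitem{ACGM} R. Alonso, J. A. Ca\~nizo, I. Gamba and C. Mouhot, A new approach
to the creation and propagation of exponential moments in the Boltzmann equation,
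\emph{Comm. Partial Differential Equations} 38 (2013), 155--169.

\bibitem{AGT} R. Alonso, I. M. Gamba and M. Taskovi\'c, Exponentially-tailed
regularity and time asymptotic for the homogeneous Boltzmann equation,
arXiv:1711.06596.

\bibitem{Ar} L. Arkeryd, Stability in $L^1$ for the spatially homogeneous
Boltzmann equation, \emph{Arch. Rational Mech. Anal.} 103 (1988), 151--167.

\bibitem{BM} C. Baranger and C. Mouhot, Explicit spectral gap estimates for the
linearized Boltzmann and Landau operators with hard potentials, \emph{Rev. Mat.
Iberoamericana} 21 (2005), 819--841.

\bibitem{Bo} A. V. Bobylev, The theory of the nonlinear spatially uniform
Boltzmann equation for Maxwell molecules, \emph{Soviet Sci. Rev. Sect. C Math.
Phys. Rev.} 7 (1988), 111--233.

\bibitem{CC} E. A. Carlen and M. C. Carvalho, Entropy production estimates for
Boltzmann equations with physically realistic collision kernels, \emph{J.
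Statist. Phys.} 74 (1994), 743--782.

\bibitem{De} L. Desvillettes, Entropy dissipation rate and convergence in kinetic
equations, \emph{Comm. Math. Phys.} 123 (1989), 687--702.

\bibitem{DV} L. Desvillettes and C. Villani, On the spatially homogeneous Landau
equation for hard potentials, II, \emph{Comm. Partial Differential Equations} 25
(2000), 261--298.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of
non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.}
153 (2017).

\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded
domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{Ka} I. Karlin, Bargmann--Fock representation and global estimates for
the linearized hard-sphere Boltzmann operator, arXiv:2609.09548.

\bibitem{KW} I. Ku\v s\v cer and M. M. R. Williams, Relaxation constants of a
uniform hard-sphere gas, \emph{Phys. Fluids} 10 (1967), 1922--1927.

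\bibitem{LM1} X. Lu and C. Mouhot, On measure solutions of the Boltzmann
equation, part I: moment production and stability estimates, \emph{J.
Differential Equations} 252 (2012), 3305--3363.

\bibitem{LM2} X. Lu and C. Mouhot, On measure solutions of the Boltzmann
equation, part II: rate of convergence to equilibrium, \emph{J. Differential
Equations} 258 (2015), 3742--3810; arXiv:1306.0764.

\bibitem{MW} S. Mischler and B. Wennberg, On the spatially homogeneous Boltzmann
equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999),
467--501.

\bibitem{Mo} C. Mouhot, Rate of convergence to equilibrium for the spatially
homogeneous Boltzmann equation with hard potentials, \emph{Comm. Math. Phys.} 261
(2006), 629--672.

\bibitem{MV} C. Mouhot and C. Villani, Regularity theory for the spatially
homogeneous Boltzmann equation with cut-off, \emph{Arch. Ration. Mech. Anal.} 173
(2004), 169--212.

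\bibitem{St} C. Stein, \emph{Approximate Computation of Expectations}, IMS
Lecture Notes Monogr. Ser. 7, 1986.

\bibitem{TV} G. Toscani and C. Villani, Sharp entropy dissipation bounds and
explicit rate of trend to equilibrium for the spatially homogeneous Boltzmann
equation, \emph{Comm. Math. Phys.} 203 (1999), 667--706.

\bibitem{Vi} C. Villani, Cercignani's conjecture is sometimes true and always
almost true, \emph{Comm. Math. Phys.} 234 (2003), 455--490.

\end{thebibliography}
\end{document}
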